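# Uniqueness of the Schubart orbit and infinitely many periodic orbits in the collinear $n$-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Yu proved that the collinear $n$-body problem has a regularizable periodic orbit for all masses and every ordering. We show that this orbit is unique in its class and depends analytically on the masses. We then prove that, for every $n\ge3$ and every ordering, each negative energy level carries infinitely many regularizable periodic orbits. This holds for an open dense set of masses of full measure, which includes equal masses.

## 1. Results

Label the masses $m_i>0$ so that $x_1\le\dots\le x_n$, and assume $\sum m_ix_i=0$. The equations are $m_i\ddot x_i=\partial_iU$, where $U=\sum_{i<j}m_im_j/(x_j-x_i)$. Put
$$r_j=x_{j+1}-x_j,\qquad \mu_j=m_j+m_{j+1},\qquad e_j=\tfrac12\dot r_j^2-\mu_j/r_j .$$
A *$j$-collision* is a zero of the gap $r_j$.

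A set $J$ of pairwise nonconsecutive indices divides the bodies into *clusters*: the pairs $\{j,j+1\}$ with $j\in J$, and the remaining single bodies. If $w$ lists the centres of mass of the clusters, then
$$\ddot r_j=-\mu_j/r_j^2+f_j\quad(j\in J),\qquad \ddot w=F. \tag{1}$$
Here $f_j$ and $F$ are analytic functions of position while distinct clusters stay apart.

Suppose exactly the gaps in $J$ vanish at an isolated collision time $t_0$. On each side of $t_0$, the gap $r_j$ is locally concave and monotone, and $de_j=f_j\,dr_j$. Hence $e_j$ and $\dot w$ have one-sided limits, and
$$r_j\asymp|t-t_0|^{2/3},\qquad \dot r_j=O(|t-t_0|^{-1/3}). \tag{2}$$

A *regularized solution* is a continuous ordered path that solves the equations except at isolated collisions of this kind, at which the one-sided limits of $\dot w$ and of each $e_j$, $j\in J$, agree. This is the elastic continuation used in [Yu]. By ElBialy [E1, E2], it is a $C^1$ block regularization on the line and a $C^0$ block regularization in the plane and in space.

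### Previous results

Schubart [Sc] found a periodic collinear three-body orbit numerically. Moeckel [Mo] and Venturelli [V] proved its existence for $m_1=m_3$, and Shibayama [Sh] and Yan [Ya] treated unequal masses. The best result I know for general $n$ is the following.

**Theorem (Yu [Yu, Theorem 1.1]).** *For $n\ge3$, any masses and any $T>0$, there is an even $2T$-periodic regularized solution $x^*$ with no collision in $(0,T)$. Exactly the even-numbered gaps vanish at $t=0$, and exactly the odd-numbered gaps vanish at $t=T$.*

We call $x^*$ the *Schubart orbit*. For $n=2$ we use this name for the rectilinear Kepler orbit with the same properties.

More is known with two degrees of freedom. Meyer and Wang [MW] and Kaplan [K] obtained symbolic dynamics for $n=3$. Martínez [Ma] and Chen [C] constructed infinite families of Schubart-like orbits in symmetric subproblems. I know of no earlier uniqueness theorem for $x^*$, and of no multiplicity theorem for $n\ge4$ with general masses.

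### New results

**Theorem 1.** *Let $n\ge3$, with arbitrary masses. The only $2T$-periodic regularized solutions whose collision times lie in $T\mathbb Z$ are $x^*(t)$ and $x^*(t+T)$. For $0<t<T$, the point $x^*(t)$ is real-analytic in the masses.*

No symmetry, monotonicity or minimality is assumed. In particular, if $m_i=m_{n+1-i}$, then $x^*$ coincides with the symmetric orbit constructed separately in [Yu, Theorem 1.2].

For three bodies and $i\in\{1,2\}$, let $\gamma_i$ be the zero-energy solution that starts at an $i$-collision with the remaining body at rest. It is unique up to scaling. Call $(m_1,m_2,m_3)$ *exceptional* if both $\gamma_1$ and $\gamma_2$ are *parabolic*, meaning that their size is $O(t^{2/3})$ as $t\to\infty$.

**Theorem 2.** *Let $n\ge3$ and $T>0$. Assume that no triple $(m_j,m_{j+1},m_{j+2})$ is exceptional, or that $m_1=m_2=m_3$. Then there is an index $g$ such that, for every large integer $k$, there is an even regularized solution $x^k$ with these properties.*

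1. *Its minimal period is $2T$, and it has exactly $k$ $g$-collisions in $(0,T)$.*
2. *As $k\to\infty$, it converges uniformly to the Schubart orbit of the $n-1$ bodies obtained by merging bodies $g$ and $g+1$.*
3. *Its energy is negative and of order $k^{2/3}$.*

*Consequently, every negative energy level contains infinitely many geometrically distinct regularized periodic orbits. For some $c>0$ and all large $P$, at least $cP$ of them have minimal period at most $P$.*

**Proposition 3.** *The exceptional triples form a closed, nowhere dense null set, which does not contain $(1,1,1)$.*

Thus, outside a closed null set of masses, Theorem 2 applies to all orderings at once. Exceptional triples have two saddle connections on the triple collision manifold; such connections were studied by Simó [Si]. I do not prove multiplicity for the masses excluded by Theorem 2.

Replacing one body of a periodic orbit by a close binary is a classical idea for collision-free orbits [Me]. Here the binary runs into its neighbours, and each encounter is a full three-body interaction that can destroy it. Section 3 constructs encounters from which the binary emerges intact. Section 4 glues them into the Schubart orbit, using the nondegeneracy proved in Section 2.

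## 2. Uniqueness and nondegeneracy

**Lemma 4.** *Fix $J$ and data $q=(w_0,(e_j^0)_{j\in J})$, with distinct ordered cluster positions $w_0$. For small $t>0$ there is exactly one solution such that*
$$r_j\to0,\quad e_j\to e_j^0\quad(j\in J),\qquad w\to w_0,\quad \dot w\to0\qquad\text{as }t\downarrow0.$$
*Write $r_j=(tY_j)^{2/3}$. Then $(Y,e,w,\dot w)\in C[0,\delta]$ depends analytically on $q$ and the masses, with $\delta>0$ locally uniform.*

*Proof.* Put $P_j(s)=\big(2\mu_j+2e_j(s)(sY_j(s))^{2/3}\big)^{1/2}$. The problem is equivalent to
$$Y_j=\frac3{2t}\int_0^tP_j\,ds,\qquad e_j=e_j^0+\int_0^t\frac{f_jP_j}{(sY_j)^{1/3}}\,ds,\qquad w=w_0+\int_0^t(t-s)F\,ds.$$
Consider a small ball in $C[0,\delta]$ about the constant $(\frac32\sqrt{2\mu_j},e_j^0,w_0)$. On it the right sides are analytic, move the centre by $O(\delta^{2/3})$, and have Lipschitz constant $O(\delta^{2/3})$. Every solution with the stated limits lies in this ball for small $\delta$. Apply the contraction principle with analytic parameters. ∎

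We call this solution the *ejection* with data $q$. Its even extension is regularized at $t=0$.

### Proof of uniqueness in Theorem 1

In a periodic regularized solution, every gap vanishes at some time. Indeed, if $r_j>0$ always, the total momentum of the first $j$ bodies is continuous and strictly increasing.

So the sets of gaps vanishing at $0$ and at $T$ cover $\{1,\dots,n-1\}$. Neither contains consecutive indices, so they are the even and the odd indices in some order. After a shift by $T$ if necessary, our solution $x$ has the same collisions as $x^*$.

Let $d=x-x^*$, and use the mass inner product. This splits orthogonally in the coordinates of (1). By (2), colliding pairs contribute $O(|t-t_0|^{1/3})$ to $\langle d,\dot d\rangle$. Thus $\langle d,\dot d\rangle$ is continuous and periodic. Between collisions,
$$\frac d{dt}\langle d,\dot d\rangle=|\dot d|^2+\big(DU(x)-DU(x^*)\big)d .$$
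As in the usual proof of Moulton's theorem, $D^2U$ is positive definite on ordered configurations with centre of mass zero. The right side is therefore nonnegative, and positive wherever $d\neq0$. Periodicity gives $d\equiv0$. ∎

### Nondegeneracy

Let $n\ge2$. Let $x^0$ be the ejection of the even gaps with data $q^0$, and $x^T$ the ejection of the odd gaps with data $q^T$. Each set of data has $n-1$ parameters. Near the data $q_*$ of $x^*(t)$ and $x^*(T-t)$, define the analytic map
$$\Phi(q^0,q^T)=\big(x^0-x^T,\ \dot x^0+\dot x^T\big)\big|_{t=T/2}\in\mathbb R^{2(n-1)}.$$
Then $\Phi(q_*)=0$.

**Lemma 5.** *$D\Phi(q_*)$ is invertible.*

*Proof.* A kernel vector gives a solution $\xi$ of the linearized equations along $x^*$ on all of $(0,T)$. By Lemma 4, near $t=0$ its components satisfy
$$\delta r_j=O(t^{2/3}),\qquad \delta\dot r_j=O(t^{-1/3}),\qquad \delta w=O(1),\qquad \delta\dot w\to0.$$
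The same holds at $T$, so $\langle\xi,\dot\xi\rangle\to0$ at both ends. Its derivative is $|\dot\xi|^2+D^2U(\xi,\xi)$, so $\xi\equiv0$. Hence $\delta w$ and $\delta e_j$ vanish on $(0,T)$. Their limits at the two ends are the components of the kernel vector. ∎

By the implicit function theorem, $q_*$ continues analytically to a zero of $\Phi$ for nearby masses. Joining the two ejections and reflecting at $0$ and $T$ gives a periodic solution, which is the Schubart orbit by uniqueness. This completes the proof of Theorem 1.

## 3. Three-body encounters

In this section $n=3$. Put $\mu=m_1+m_2$, $M=\mu+m_3$, $r=r_1$ and $e=e_1$. Let $R$ be the distance from body 3 to the centre of mass of bodies 1 and 2. By Jensen's inequality,
$$\ddot R=-\frac M\mu\Big(\frac{m_1}{(r_1+r_2)^2}+\frac{m_2}{r_2^2}\Big)\le-\frac M{R^2}. \tag{3}$$

### 3.1 Standard facts

We use the following classical facts; see McGehee [Mc].

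After a change of variables and time, binary collisions become regular points of an analytic flow, and orbits cross the collision set transversally. A regularized solution ceases to exist only by reaching triple collision.

Take polar coordinates $(\rho,\varphi)$ for the mass metric, with $\varphi=0$ at 1-collisions and $\varphi=\theta$ at 2-collisions. Then $U=V(\varphi)/\rho$, where $V''>0$ and $V$ has a unique minimum $\varphi_*$. Put $v_*=\sqrt{2V(\varphi_*)}$, $v=\rho^{1/2}\dot\rho$ and $u=\rho^{3/2}\dot\varphi$. At zero energy, with $d\tau=\rho^{-3/2}dt$,
$$u^2+v^2=2V,\qquad \frac{d\varphi}{d\tau}=u,\qquad \frac{dv}{d\tau}=\frac{u^2}2,\qquad \frac{d(\rho^{1/2}u)}{d\tau}=\rho^{1/2}V'(\varphi). \tag{4}$$

Modulo scaling, this is the flow on McGehee's collision manifold. Its only rest points are the two saddles $(\varphi,u,v)=(\varphi_*,0,\pm v_*)$. A forward orbit on which $v$ is bounded converges to one of them. The regularized states with $\rho=1$, bounded $v$ and bounded energy form a relatively compact set.

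A zero-energy solution with $\dot\rho(0)=0$ has $\rho\ge\rho(0)$, so it exists for all time. Since $\frac d{dt}\rho^{3/2}=\frac32v$, it is parabolic exactly when $v$ is bounded above.

### 3.2 Escape

Say that *body 3 escapes* if there are finitely many 2-collisions, $R\to\infty$, $\dot R$ eventually decreases to a limit $\omega\ge0$, and $e$ has a negative limit. In that case $r$ is bounded and eventually $\ddot r\le-c<0$ between collisions, so there are infinitely many 1-collisions. Escape of body 1 is defined by reflection.

**Lemma 6.** *Consider a regularized solution of energy $E$ defined for all $t\ge0$.*

(a) *If $E<0$ and there are finitely many 2-collisions, then body 3 escapes.*

(b) *If $E=0$ and $v\to\infty$, then body 1 or body 3 escapes, with $\omega>0$.*

*Proof.* Suppose $E\le0$ and there are finitely many 2-collisions. After the last one, $R$ is positive and concave. By (3), $\dot R\downarrow\omega\ge0$, $R\to\infty$ and $\int^\infty r_2^{-2}dt<\infty$.

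Fix $L>0$. For large $t$, the condition $L\le r_2\le2L$ forces $r_1\ge1$, so $|\dot r_2|$ is bounded by conservation of energy. Each crossing of $[L,2L]$ therefore adds a fixed amount to $\int r_2^{-2}dt$. Also $r_2$ cannot stay below $2L$. Thus $r_2\to\infty$, and the energy relation gives
$$E=\frac{m_1m_2}\mu\lim e+\frac{\mu m_3}{2M}\,\omega^2 .$$
So body 3 escapes unless $E=\omega=0$. This proves (a).

In (b), $V\to\infty$, so $\varphi$ tends to $0$ or $\theta$. By reflection assume $\varphi\to0$. Then eventually $r_2\asymp R\asymp\rho$, the argument above applies, and $\ddot R\ge-C/R^2$. If $\omega=0$, then $\dot R^2\le2C/R$. This gives $\rho=O(t^{2/3})$, contradicting $v\to\infty$. ∎

Call the mass triple a *right triple* if body 3 escapes on $\gamma_1$ or $\gamma_2$, and a *left triple* if body 1 does. By Lemma 6, every nonexceptional triple is right or left.

Define $\kappa$ by $\kappa^3=2^{-16}\mu/M$. Call a state *separated* if
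$$e<0,\qquad \dot R>0,\qquad \mu/|e|<\kappa R .$$
This is an open condition. Writing $\ddot r=-\mu/r^2+f$, we have
$$|f|\le16M\,r/R^3\quad\text{and}\quad \ddot R\le-M/(2R^2)\qquad\text{whenever } r\le R/2. \tag{5}$$
In fact $|f|\le16m_3r/R^3$, so both inequalities have room for a perturbation. The next lemma uses only (5).

**Lemma 7.** *Suppose the state at $t_0$ is separated. As long as $\dot R\ge0$, we have $\frac12\le e/e(t_0)\le2$, $r<R/2$ and $|f|\le\mu/(2r^2)$.*

*Proof.* Put $a=\mu/|e(t_0)|$ and $R_0=R(t_0)$. Suppose the bound on $e$ holds on $[t_0,t]$. There $r\le2a<2\kappa R$ and $r|\dot r|\le2\sqrt{\mu a}$. By (5), $\dot R^2\ge M(1/R-1/R(t))$ on this interval, so
$$\int_{t_0}^tR^{-3}\,dt\le2M^{-1/2}R_0^{-3/2}.$$
Since $\dot e=f\dot r$,
$$|e(t)-e(t_0)|\le64(M/\mu)^{1/2}(a/R_0)^{3/2}|e(t_0)|\le\tfrac14|e(t_0)|.$$
The bound on $e$ therefore persists. The other two bounds follow from $r<2\kappa R$. ∎

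### 3.3 Counting collisions

The *itinerary* of a solution is the sequence of types of its collisions. A *switch* is a pair of consecutive collisions of different types. Let $p_i$ be the number of switches of $\gamma_i$ on $[0,\infty)$, counting the collision at $t=0$ in its itinerary.

**Lemma 8.** (a) *The number $p_i$ is finite, and the first two collisions of $\gamma_i$ form a switch.*

(b) *Every zero-energy solution with $\rho(0)>0$ and $\dot\rho(0)=0$ has at least $\max(p_1,p_2)$ switches on $\mathbb R$.*

*Proof.* None of these solutions corresponds to a rest point. So a passage through $\varphi_*$ has $u\ne0$ and $|v|<v_*$, while a turning point of $\varphi$ in $(0,\theta)$ has $|v|\ge v_*$.

By the last equation of (4), after a passage $\varphi$ moves monotonically away from $\varphi_*$ until the next collision. That collision exists: otherwise the orbit could neither converge to a rest point nor escape. The same holds backward in time. Thus passages correspond bijectively to switches.

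(a) If $\gamma_1$ had no 2-collision, $R$ would be positive and strictly concave with $\dot R(0)=0$, which is impossible. So there is a passage. Before it $0\le v<v_*$, so there is no turning point, and the first two collisions form a switch. There are finitely many switches because $\gamma_1$ converges to a rest point or escapes. The case of $\gamma_2$ follows by reflection.

(b) Unfold the angle by reflection at $0$ and $\theta$, so that $V$ becomes even and $2\theta$-periodic. While $|v|<v_*$, the unfolded angle is strictly monotone. When it increases,
$$\frac{dv}{d\varphi}=\frac12\sqrt{2V(\varphi)-v^2}. \tag{6}$$
In the strip $|v|<v_*$, the right side is locally integrable in $\varphi$, and locally Lipschitz in $v$ uniformly in $\varphi$. So distinct solution graphs do not meet there.

Let $v_1,v_2$ solve (6) with $v_1(0)=0$ and $v_2(\theta)=0$. They describe $\gamma_1$ and $\gamma_2$, extended evenly in time. After reversing time if necessary, our solution solves (6) with $v(\varphi_0)=0$ for some $\varphi_0\in[0,\theta]$.

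To the right of $\varphi_0$ we have $0\le v\le v_1$ as long as $v_1<v_*$. So our solution makes every passage that $\gamma_1$ makes at an unfolded angle $\ge\varphi_0$. Only the first passage of $\gamma_1$, at $\varphi_*$, can lie to the left of $\varphi_0$. In that case (a) gives $-v_*<v_2\le v\le0$ on $[\varphi_*,\varphi_0]$, so our solution makes this passage too. It therefore has at least $p_1$ switches, and by reflection at least $p_2$. ∎

### 3.4 From escape to return

**Proposition 9.** *Suppose body 3 escapes on $\gamma_i$. Let $y^s$ be the ejection with $J=\{i\}$, $\rho(0)=1$ and total energy $s$. There are $s_-<0$ and $\tau_0>0$ such that:*

(a) *for every $s\in S=[s_-,0]$, the solution $y^s$ is regularized on $[0,\tau_0]$ and separated at time $\tau_0$;*

(b) *on $y^{s_-}$, $\dot R$ vanishes at some time after $\tau_0$;*

(c) *on $y^0$, $\dot R$ decreases to some $\omega>0$ after $\tau_0$.*

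*Proof.* Let $a_0a_1a_2\ldots$ be the itinerary of $y^0=\gamma_i$. It is eventually equal to 1. By Lemma 8, $a_1\ne a_0$, so $a_1a_2\ldots$ has $p_i-1$ switches.

Let $\mathcal I$ be the set of $s\le0$ for which $y^s$ exists for all $t\ge0$ and has this itinerary. Body 3 escapes for every $s\in\mathcal I$, by Lemma 6. The set $\mathcal I$ is bounded: for very negative $s$, the initial pair collides again after time $O(|s|^{-3/2})$, before it meets the remaining body.

*The set $\mathcal I$ is closed.* Let $s_j\in\mathcal I$ tend to $s<0$, and suppose $y^s$ ends in triple collision. Then the minimum $\rho_j$ of $\rho$ along $y^{s_j}$ tends to $0$. It is attained at a time $t_j$ bounded away from $0$. The rescaled solutions
$$\rho_j^{-1}\,y^{s_j}(t_j+\rho_j^{3/2}t)$$
have $\rho(0)=1$, $\dot\rho(0)=0$ and energy $\rho_js_j\to0$. A subsequence converges in the regularized phase space to a solution as in Lemma 8(b).

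This limit has $p_i$ switches in some bounded time interval. By transversality, for large $j$ the solution $y^{s_j}$ has $p_i$ switches among collisions at times $t_j+O(\rho_j^{3/2})>0$. But $a_1a_2\ldots$ has only $p_i-1$ switches, a contradiction.

So $y^s$ exists for all $t\ge0$. By continuous dependence, its itinerary is an initial segment of $a_0a_1\ldots$. By Lemma 6(a) the itinerary is infinite, so $s\in\mathcal I$.

*Choice of $\tau_0$.* Let $[s_*,0]$ be the component of $0$ in $\mathcal I$. For each $s$ in it, choose a time after the last 2-collision at which $e<0$ and $\mu/|e|<\kappa R/2$. The same time works for nearby parameters in $\mathcal I$. Those solutions have $\dot R>0$ afterwards, so by Lemma 7 they are separated at all later times. Compactness gives a common $\tau_0$, which we take not to be a collision time of $y^{s_*}$. Lemma 6(b) gives (c).

*Choice of $s_-$.* Take $s_-\notin\mathcal I$ slightly below $s_*$. Then (a) holds by continuity, and $y^{s_-}$ has the same itinerary as $y^{s_*}$ up to $\tau_0$. If $\dot R$ stayed positive afterwards, Lemma 7 would give infinitely many further 1-collisions and no other collision. Then $s_-\in\mathcal I$, a contradiction. This proves (b). ∎

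## 4. Proof of Theorem 2

### 4.1 Choosing the binary

Suppose no consecutive triple is exceptional. Let $g$ be the least index for which $(m_g,m_{g+1},m_{g+2})$ is a right triple, and let $g=n-1$ if there is none. Then:

- if $g\le n-2$, the triple $(m_g,m_{g+1},m_{g+2})$ is right;
- if $g\ge2$, the triple $(m_{g-1},m_g,m_{g+1})$ is not right, so it is left.

If instead $m_1=m_2=m_3$, the first triple is both right and left, by Proposition 3 and reflection. In that case take $g=1$.

The *reduced system* has bodies $g$ and $g+1$ merged. For an $n$-body configuration $x$, let $\bar x$ be obtained by replacing this pair by its centre of mass. Write $r=r_g$, $e=e_g$ and $\mu=\mu_g$.

When $e<0$, put $a=\mu/|e|$ and define the eccentric anomaly $\psi$ by
$$r=\tfrac a2(1-\cos\psi),\qquad r\dot r=\sqrt{\mu a/2}\,\sin\psi .$$
Then $(e,\psi\bmod2\pi)$ are coordinates for the regularized state of the pair. Time reversal changes the sign of $\psi$. At each collision, $\psi$ crosses $2\pi\mathbb Z$ upwards.

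For a solution on $[0,T/2]$ with $e(T/2)<0$, define its *phase* as $\Psi=2\pi N+\psi(T/2)$. Here $N$ counts the $g$-collisions in $(0,T/2]$, and $\psi(T/2)$ is taken in $[0,2\pi)$.

### 4.2 Half-orbits

Fix one end, $0$ or $T$, of the reduced Schubart orbit, and measure time from that end. Let $Q$ be a small compact neighbourhood of its ejection data, so that the reduced ejections $X^q$, $q\in Q$, have no collision in $(0,T/2]$. We define $n$-body ejections $x$ depending on a small $\varepsilon>0$.

**Free end.** Here the merged body is not in collision. Replace it by a colliding pair with $e=-1/\varepsilon$, and keep the other data in $q$. Call all parameters $(q,\varepsilon)$ *admissible*.

**Collision end.** Here the merged body collides with a neighbour. By reflection, assume the neighbour is body $g+2$. By §4.1, Proposition 9 applies to these three bodies, and we use its notation.

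Let $h(q)$ be the component of $q$ giving the energy of this reduced pair. For $s\in S$, replace the reduced pair by a triple with the same centre of mass, whose internal initial state is that of $\varepsilon y^s(\varepsilon^{-3/2}t)$. Keep all other data in $q$. Call $(q,s,\varepsilon)$ *admissible* if $H(q,s,\varepsilon)=h(q)$, where $H$ is the function in the next lemma.

**Lemma 10.** *There are $\varepsilon_*>0$ and $C\ge1$ with the following properties.*

(a) *At a collision end there is a continuous function $H$ on $Q\times S\times(0,\varepsilon_*]$ such that $H(q,s_-,\varepsilon)\to-\infty$ and $H(q,0,\varepsilon)\to+\infty$ as $\varepsilon\to0$, uniformly in $q$.*

(b) *For admissible parameters with $\varepsilon\le\varepsilon_*$, the solution $x$ is regularized on $[0,T/2]$. Its final state and its phase are continuous in the parameters, and*
$$C^{-1}\le-\varepsilon\,e(T/2)\le C,\qquad C^{-1}\le\varepsilon^{3/2}\Psi\le C .$$

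(c) *Uniformly over admissible parameters, as $\varepsilon\to0$, we have $r=O(\varepsilon)$ and $\bar x-X^q\to0$ uniformly on $[0,T/2]$, and $\dot{\bar x}(T/2)-\dot X^q(T/2)\to0$.*

*Proof.* We treat a collision end first. All constants are independent of $q,s,\varepsilon$.

Group the bodies according to the clusters of the reduced ejection, so that the triple is one group. There is $\delta>0$ such that, while $t\le\delta$ and the triple has diameter at most $\delta$, the groups remain a fixed distance apart. Indeed, while they are apart the forces between them are bounded. Their centres then move by $O(t^2)$, and each other pair has $e_j=e_j^0+O(r_j)$ and expands with $r_j\asymp t^{2/3}$.

During this time, all collisions with $t>0$ lie within the triple. Its internal motion obeys the three-body equations up to a tidal term bounded by a constant times its diameter.

*Step 1: the encounter.* Rescale lengths by $\varepsilon$ and time by $\varepsilon^{3/2}$. On bounded sets the tidal term becomes $O(\varepsilon^3)$. It remains that small in Levi-Civita variables: with $r_j=\zeta^2$ and $dt=r_j\,d\sigma$, a pair obeys
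$$\zeta''=\tfrac12(e_j\zeta+f_j\zeta^3),\qquad e_j'=2f_j\zeta\zeta'.$$
By Gronwall's inequality, the rescaled internal motion converges to $y^s$ on compact intervals on which $y^s$ is regularized. On $[0,\tau_0]$ the convergence is uniform in $(q,s)$.

Hence at $t_0=\tau_0\varepsilon^{3/2}$ the state is separated, with
$$-e\asymp\varepsilon^{-1},\qquad R\asymp\varepsilon,\qquad \dot R=O(\varepsilon^{-1/2}),$$
and boundedly many collisions have occurred.

*Step 2: definition of $H$.* After decreasing $\delta$, the inequalities (5) hold with the tidal terms included. By Lemma 7, $-e\asymp\varepsilon^{-1}$ and $r=O(\varepsilon)$ as long as $\dot R\ge0$, $R\le\delta/2$ and $t\le\delta$.

In the expansion of (3) in powers of $r/R$, the linear term cancels. Therefore
$$\ddot R=-M/R^2+O(\varepsilon^2R^{-4}+R).$$
Put $\mathsf h=\frac12\dot R^2-M/R$. Integrating with respect to $R$ gives, for $t_0\le t'\le t$ in this range,
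$$|\mathsf h(t)-\mathsf h(t')|\le C\big(\varepsilon^2R(t')^{-3}+R(t)^2\big). \tag{7}$$

Let $t_1$ be the smaller of $\varepsilon^{3/4}$ and the first zero of $\dot R$ after $t_0$. By concavity, $R=O(\varepsilon^{1/4})$ on $[t_0,t_1]$, so these estimates hold up to $t_1$. Since $\ddot R<0$, the time $t_1$ is continuous in the parameters. Define $H=\mathsf h(t_1)$.

For $s=s_-$, Step 1 and Proposition 9(b) give $\dot R(t_1)=0$ and $R(t_1)=O(\varepsilon)$. So $H\le-c/\varepsilon$.

For $s=0$, fix a large $\tau$ and take $t'=\tau\varepsilon^{3/2}$. For small $\varepsilon$, Proposition 9(c) gives $t'<t_1$, $\mathsf h(t')\ge\omega^2/(4\varepsilon)$ and $R(t')\ge\varepsilon\omega\tau/2$. If $\tau$ is large enough, (7) gives $H\ge\omega^2/(8\varepsilon)$. This proves (a).

*Step 3: continuation for admissible parameters.* Now $H=h(q)$ is bounded. If $\dot R(t_1)=0$, then $H\le-c\,\varepsilon^{-1/4}$, which is impossible for small $\varepsilon$. So $t_1=\varepsilon^{3/4}$.

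Integrating $\ddot R\le-M/(2R(t_1)^2)$ twice on $[t_0,t_1]$ gives
$$R(t_1)^3\ge\tfrac14M(t_1-t_0)^2\ge c\,\varepsilon^{3/2}.$$
For $t\ge t_1$, (7) now reads
$$\mathsf h(t)=h(q)+O\big(\varepsilon^{1/2}+R(t)^2\big). \tag{8}$$
Thus $\frac d{dt}R^{3/2}=\frac32\sqrt{2M+2\mathsf hR}\asymp1$ while $R$ is small. In particular $\dot R$ stays positive, and all the estimates persist up to a time $\delta_1>0$ independent of the parameters.

*Step 4: convergence.* Take admissible parameters with $\varepsilon\to0$ and $q\to q_\infty$. On compact subsets of $(0,\delta_1]$, the path $\bar x$ stays away from collisions and satisfies the reduced equations up to $O(\varepsilon^2)$. A subsequence converges there in $C^1$ to a reduced solution. The convergence of positions is uniform on $[0,\delta_1]$, since each group has diameter $O(\varepsilon^{1/4}+t^{2/3})$ and its centre moves by $O(t^2)$.

By (8), and the estimates $e_j=e_j^0+O(r_j)$ and $\dot w=O(t)$, the limit is an ejection with data $q_\infty$. By Lemma 4 it equals $X^{q_\infty}$.

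On $[\delta_1,T/2]$ this limit has no collision. While $\bar x$ is near it and $-e\asymp\varepsilon^{-1}$, we have $|f|\le Cr$, and so
$$|\dot e|\le Cr|\dot r|=O(\varepsilon^{1/2}). \tag{9}$$
Hence $-e\asymp\varepsilon^{-1}$ persists, and ordinary continuous dependence applies up to $T/2$. Since the sequence was arbitrary, (c) and the bound on $e$ follow.

*Step 5: the phase.* After $t_0$ we have $-e\asymp\varepsilon^{-1}$ and $-\ddot r\asymp r^{-2}$. Each excursion of $r$ between collisions thus has height of order $\varepsilon$ and duration of order $\varepsilon^{3/2}$. This gives the bound on $\Psi$. Every collision in $(0,T/2]$ is a single binary collision, so continuity follows from Lemma 4 and Levi-Civita regularization.

At a free end, (9) holds from $t=0$, and Steps 4 and 5 apply directly. ∎

### 4.3 Matching

We use the Poincaré–Miranda theorem: a continuous map from a box in $\mathbb R^d$ to $\mathbb R^d$ has a zero if, for each $j$, its $j$-th component is negative on the lower $j$-th face and positive on the upper one.

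Let $\Phi$ be the matching map of the reduced system. By Lemma 5, we may parametrize the data by $(q^0,q^T)=\Phi^{-1}(\xi)$, where $\xi\in[-\eta,\eta]^{2(n-2)}$ and $\eta$ is small. Use the scales
$$\varepsilon^0=k^{-2/3}\exp\alpha,\qquad \varepsilon^T=\varepsilon^0\exp\beta,\qquad |\alpha|\le A,\quad|\beta|\le B .$$
Each collision end $\iota\in\{0,T\}$ also has a parameter $s^\iota$ in its interval $S$. Together these parameters range over a box.

For each collision end put $G^\iota=H^\iota-h(q^\iota)$. For fixed $A,B$ and large $k$, Lemma 10(a) shows that $G^\iota$ is negative on the lower $s^\iota$-face and positive on the upper one.

Let $Z$ be the closed subset of the box where all $G^\iota$ vanish. On $Z$ both half-orbits $x^0,x^T$ are admissible. Evaluating them at time $T/2$, define
$$D=(\bar x^0-\bar x^T,\ \dot{\bar x}^0+\dot{\bar x}^T),\qquad L_1=\log\frac{e^0}{e^T},\qquad L_2=-\frac23\log\frac{\Psi^0+\Psi^T}{2\pi(k+1)} .$$
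By Lemma 10, these functions are continuous on $Z$ and satisfy
$$\sup_Z|D-\xi|\to0\ \ (k\to\infty),\qquad |L_1-\beta|\le C_1,\qquad |L_2-\alpha|\le C_1+B,$$
where $C_1$ is independent of $A,B,k$.

Choose $B>C_1$, then $A>C_1+B$, and then $k$ large. By Tietze's theorem, extend $D-\xi$, $L_1-\beta$ and $L_2-\alpha$ to the whole box with the same componentwise bounds. The Poincaré–Miranda theorem gives a common zero of the $G^\iota$, $D$, $L_1$ and $L_2$. This zero lies in $Z$, where the functions have their original meaning.

At this zero, $x^0(t)$ and $x^T(T-t)$ have the same regularized state at $t=T/2$. They join to a regularized solution on $[0,T]$. Reflection at $0$ and $T$ gives an even $2T$-periodic regularized solution $x^k$. Since $\Psi^0+\Psi^T=2\pi(k+1)$, it has exactly $k$ $g$-collisions in $(0,T)$.

Since $D=0$, we have $\xi\to0$ as $k\to\infty$, and Lemma 10(c) gives the uniform convergence in Theorem 2. The energy, evaluated at $T/2$, is $(m_gm_{g+1}/\mu)\,e+O(1)$. It is negative and of order $k^{2/3}$.

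To find the minimal period, fix $j\ne g$. The gap $r_j$ of $x^k$ has a zero, by the first paragraph of the proof of Theorem 1. Its uniform limit vanishes at only one time modulo $2T$. So for large $k$, its zeros lie in an arc of $\mathbb R/2T\mathbb Z$ of length $T/2$. Such a set is not invariant under translation by $2T/l$ for any $l\ge2$. Hence the minimal period is $2T$.

Finally, the scaling $x\mapsto\lambda x(\lambda^{-3/2}t)$ with $\lambda\asymp k^{2/3}$ moves $x^k$ to any given negative energy level, where its period is of order $k$. The number of $g$-collisions per minimal period is $2k$ plus a constant independent of $k$, so these orbits are distinct. ∎

## 5. Proof of Proposition 3

### 5.1 The exceptional set is small

The orbit $\gamma_i$ is nonparabolic exactly when $v>v_*$ at some time. This is an open condition on the masses. So the exceptional set is closed, as is the larger set $\mathcal P$ on which $\gamma_1$ is parabolic.

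For masses near a point of $\mathcal P$, the orbit $\gamma_1$ is close to the saddle $(\varphi_*,0,v_*)$ at a fixed large regularized time. Either it lies on the local stable manifold, or it leaves near the unstable manifold, where $v>v_*$. The stable manifold depends analytically on parameters. So $\mathcal P$ is locally the zero set of an analytic function. Since the mass space is connected, $\mathcal P$ is either the whole space or a nowhere dense null set.

In the first case, the same description shows that $p_1$ is locally constant, hence constant. But for masses $(1,m,1)$ we have $\cos\theta=1/(1+m)$, and $V$ is a positive combination of $1/\sin\varphi$, $1/\sin(\theta-\varphi)$ and $1/\cos(\varphi-\theta/2)$. Therefore
$$V(\varphi)/V(\varphi_*)\le C\theta/\min(\varphi,\theta-\varphi).$$
By (6), $v/v_*$ gains only $O(\theta)$ over each angular interval of length $\theta$. It must increase from $0$ to $1$, so $p_1\to\infty$ as $m\to0$. This contradiction shows that $\mathcal P$ is a null set.

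### 5.2 Equal masses

Let the three masses be equal, and suppose $\gamma_1$ is parabolic. Introduce an unfolded angle $\vartheta$ by $(r_1-r_2)/(r_1+r_2)=\sin\vartheta$, starting from $\vartheta=-\pi/2$. Put $\sigma=\sin^2\vartheta$ and
$$b=\frac{\sqrt3}{2(3+\sigma)},\qquad W=\Big(1-\frac\sigma5\Big)\sqrt{1+\frac\sigma3}.$$
Direct computation gives $V/V(\varphi_*)=W/\cos^2\vartheta$ and $d\varphi=2b\,|\cos\vartheta|\,d\vartheta$. Writing $v$ for $v/v_*$, equation (6) becomes
$$\frac{dv}{d\vartheta}=b\sqrt G,\qquad G=W-v^2\cos^2\vartheta,\qquad v(-\pi/2)=0. \tag{10}$$
By our assumption and Lemma 8(a), $v$ increases to $1$ as $\vartheta\uparrow p\pi$, for some integer $p\ge1$.

On $[0,1]$ we have
$$1+0.15\sigma\le\sqrt{1+\sigma/3}\le1+\sigma/6-\sigma^2/72+\sigma^3/432.$$
It follows that
$$1-0.08\sigma\le W\le1-\sigma/30-\sigma^2/24. \tag{11}$$
In particular $dv/d\vartheta\ge\frac{\sqrt3}8\sqrt{0.92}\,|\sin\vartheta|\ge0.207\,|\sin\vartheta|$. Since $\int_{-\pi/2}^{2\pi}|\sin\vartheta|\,d\vartheta=5$, this excludes $p\ge2$. So $p=1$.

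*Step 1: $v(\pi/2)<3/4$.* Over $[-\pi/2,\pi/2]$,
$$\int b=\frac\pi4,\qquad \int b\sigma=\frac{(2\sqrt3-3)\pi}4>0.3645,$$
$$\int b\sigma^2=\frac{(9-5\sqrt3)\pi}4>0.2668,\qquad \int b\cos^2\vartheta>0.4208.$$

We have $G\le1$ and $b\le1/\sqrt{12}$. On $[-\pi/2,0]$ this gives $v\le\pi/8$, and hence $G\ge1-\pi^2/64>0.915^2$. On $[0,\pi/2]$ it gives $v\cos\vartheta\le\frac\pi8\cos\vartheta+\frac1{\sqrt{12}}\sin\vartheta$, and hence
$$G\ge0.92-\frac{\pi^2}{64}-\frac1{12}>0.825^2 .$$
As $b$ is even, for $|\vartheta|\le\pi/2$ we obtain
$$v(\vartheta)+v(-\vartheta)\ge(0.915+0.825)\,\pi/8>0.68.$$
So $v(\vartheta)^2+v(-\vartheta)^2\ge2\cdot0.34^2$. Now use $\sqrt G\le(1+G)/2$ and (11):
$$v(\pi/2)\le0.7854-\frac{0.3645}{60}-\frac{0.2668}{48}-\frac{0.34^2}2\cdot0.4208<0.7495 .$$

*Step 2: a barrier.* On $[\pi/2,\pi)$ put $z=-\cos\vartheta$, so that $\sigma=1-z^2$. Equation (10) becomes
$$\Big(\frac1b\frac{dv}{dz}\Big)^2=\frac{W-z^2}{\sigma}+z^2\,\frac{1-v^2}{1-z^2}. \tag{12}$$
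Let $\hat v(z)=0.75+0.21z+0.04z^3$. Then $1-\hat v=(1-z)(0.25+0.04z+0.04z^2)$, so
$$\frac{1-\hat v^2}{1-z^2}\le\frac{0.5+0.16z}{1+z}\le0.5-0.17z^2 .$$
By (11), at $v=\hat v$ the right side of (12) is at most $0.925+0.542z^2-0.17z^4$. On the other hand,
$$(\hat v'/b)^2=\tfrac43(0.84+0.27z^2-0.12z^4)^2 .$$
This exceeds the preceding bound by
$$0.0158+0.0628z^2-0.0016z^4-0.0864z^6+0.0192z^8\ \ge\ 0.0158-0.006z^2>0 .$$
Here we used $0.0864z^6-0.0192z^8\le0.0672z^2$ on $[0,1]$. By Step 1, $v<\hat v$ at $z=0$. Hence $v<\hat v$ on $[0,1)$.

*Step 3: the saddle.* Near $\vartheta=\pi$ the orbit lies on the stable manifold of the saddle, which is an analytic graph over $\varphi$. So $v$ is analytic in $\vartheta$ there, with a critical point at $\pi$. Thus $(1-v)/(1-z)$ and $dv/dz$ have a common limit $\lambda\ge0$ as $z\to1$.

Equation (12) gives $12\lambda^2=\frac{29}{30}+\lambda$, so $\lambda<0.33=\hat v'(1)$. Since $v(1)=\hat v(1)=1$, we get $v>\hat v$ just below $z=1$. This contradicts Step 2, so $\gamma_1$ is not parabolic. ∎
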